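\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Minimal models in families beyond general type]{On the number of minimal models in families beyond general type}
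\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martinelli, Schreieder and Tasin proved that the number of marked minimal models is constructible in families of varieties of general type. We prove that this number, now allowed to be infinite, is constructible in every family of threefolds and in every family of $n$-folds of Kodaira dimension $\kappa\geq n-2$. Constructibility fails for $0\leq\kappa\leq n-4$. We also answer their question on upper semicontinuity. It fails for smooth families of general type in every dimension $n\geq3$, but holds at each fibre whose canonical model is terminal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Number of minimal models}
For a complex projective variety $X$, let $N(X)\in\N\cup\{\infty\}$ be the number of its marked minimal models. This number is finite if $X$ is of general type \cite{BCHM}, and it can be infinite already for threefolds of Kodaira dimension two \cite{Reid}. Martinelli, Schreieder and Tasin \cite[Theorem 1]{MST} proved that $N$ is a constructible function on the base of any family of varieties of general type.

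In this paper we determine, except for one value of the Kodaira dimension, how far that hypothesis can be relaxed.

\begin{theorem}\label{thm:main}
Let $\pi\colon\cX\to B$ be a family of $n$-dimensional complex projective varieties. Assume that $n\leq3$, or that $\kappa(X_b)\geq n-2$ for all $b\in B$. Then the function
$$
f\colon B\longrightarrow\N\cup\{\infty\},\qquad f(b)=N(X_b),
$$
is constructible in the Zariski topology.
\end{theorem}

The next result shows that three is the largest dimension in which no hypothesis is needed.

\begin{theorem}\label{thm:failure}
Let $0\leq\kappa\leq n-4$. There is a smooth projective family of $n$-folds of Kodaira dimension $\kappa$ over a variety $B$, such that $f=1$ at very general points and $f\geq2$ on a Zariski dense subset. In particular, $f$ is not constructible.
\end{theorem}

Among non-negative Kodaira dimensions, only the case $\kappa=n-3$ with $n\geq4$ remains. We do not settle it.

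Theorem \ref{thm:failure} is obtained from hyperk\"ahler fourfolds. That their flops need not deform is pointed out in \cite{MST}; see \cite{DORV} for the behaviour of their birational automorphism groups in families.

The earlier results closest to Theorem \ref{thm:main} come from the Morrison--Kawamata cone conjecture. Filipazzi, Hacon and Svaldi \cite{FHS} used it to extend the minimal models of elliptic fibrations over a parameter space, and this method was developed in \cite{EFGMS}. Choi, Li, Li and Zhou \cite{CLLZ} proved generic invariance of cones of divisors for certain families whose geometric generic fibre satisfies the conjecture. For $\kappa\geq n-2$ we use the same strategy, together with Li's theorem \cite{Li} on the cone conjecture in relative dimension at most two. The additional problem is that the Picard number over the canonical model can jump on a dense subset of $B$. We show by Hodge theory that this happens only for quotients of products, whose minimal models we then describe.

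For Calabi--Yau threefolds we do not assume the cone conjecture. A generic minimal model can get lost on a special fibre only when a flop degenerates to a divisorial contraction. Such a degeneration produces a reflection, as in \cite{Wilson,Lutz}. We exclude these reflections over an open subset of $B$ by means of a finiteness theorem of Serebrennikov \cite{Se1,Se2}.

\subsection{Uniform bounds and boundedness}
A set of varieties is \emph{birationally bounded} if its members are birational to fibres of a single family. Varieties of general type of given dimension and bounded volume form such a set, so the following statements extend \cite[Corollaries 2 and 7]{MST}.

\begin{corollary}\label{cor:number}
Let $\mathfrak F$ be a birationally bounded set of threefolds, or of $n$-folds with $\kappa\geq n-2$. There is a constant $c$ such that every $X\in\mathfrak F$ with $N(X)<\infty$ satisfies $N(X)\leq c$.
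\end{corollary}

\begin{corollary}\label{cor:bounded}
Let $\mathfrak F$ be a birationally bounded set of $n$-folds with $\kappa\geq n-2$. Then the minimal models of the members of $\mathfrak F$ belong to a bounded family. Moreover, the number of isomorphism classes of minimal models of $X\in\mathfrak F$ is bounded independently of $X$.
\end{corollary}

For earlier results of the type of Corollary \ref{cor:bounded}, see \cite{FHS,EFGMS}.

\subsection{Semicontinuity}
The first of the open questions in \cite{MST} asks whether $f$ is upper semicontinuous in families of general type. The answer depends on the singularities of the canonical model.

\begin{theorem}\label{thm:usc}
\begin{enumerate}
\item For every $n\geq3$ there is a smooth projective family of minimal $n$-folds of general type over a pointed curve $(T,0)$, with $f(0)=1$ and $f(t)\geq2$ for all $t\neq0$.
\item Let $\cX\to B$ be a projective family of varieties of general type with canonical singularities. If the canonical model of a fibre $X_0$ is terminal, then $f(b)\leq f(0)$ for all $b$ in a Zariski neighbourhood of $0$.
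\end{enumerate}
\end{theorem}

In the example of (1), the canonical model of $X_0$ has exactly one crepant divisor.

\section{Preliminaries}

\subsection{Conventions and notation}\label{subsec:conv}
We work over $\C$ and follow the terminology of \cite{KM98}. A \emph{family} is a proper flat morphism onto a reduced scheme of finite type. The Kodaira dimension of a variety is that of a resolution.

Let $B$ be irreducible. We write $\eta$ for its geometric generic point. To \emph{shrink} $B$ means to replace it by a smooth variety which is \'etale over a dense open subset. Any finite collection of varieties, divisors and maps over $\eta$ extends over $B$ after shrinking.

Finitely many objects over $B$ are defined over a countable algebraically closed field $k\subset\C$. A point $t\in B$ is \emph{very general} if it lies on no proper subvariety defined over $k$. There is then an isomorphism $\C\simeq\overline{\C(B)}$ over $k(B)$, which identifies the fibres over $t$ and $\eta$. In particular, results about complex varieties apply over $\eta$. In the same way, $\eta$ can be identified with the geometric generic point of any irreducible curve in $B$ through $t$.

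\subsection{Minimal models and chambers}
A \emph{minimal model} is a projective $\Q$-factorial terminal variety $Y$ with $K_Y$ nef. It is \emph{good} if $K_Y$ is semiample. We denote by $N(X)$ the number of birational maps from $X$ to minimal models, up to compatible isomorphisms of the targets. Any two of these marked minimal models are connected by flops \cite{Ka08}. By the cone theorem, every flopping ray is spanned by a rational curve.

If $Y_\eta$ is a good minimal model, then so are all fibres $Y_b$ after shrinking $B$. For $\Q$-factoriality this is \cite[Theorem 12.1.10]{KM92}.

Let $Y$ be a good minimal model with Iitaka fibration $g\colon Y\to S$. Its marked minimal models are exactly its small $\Q$-factorial modifications $Y'$ over $S$, and strict transform identifies $N^1(Y'/S)$ with $N^1(Y/S)$. The relative ample cone of $Y'$ is called a \emph{chamber}. Distinct marked models have disjoint chambers, so $N(Y)$ is the number of chambers.

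Let $\Mov(Y/S)$ be the cone generated by the $g$-movable divisors, and let $M(Y/S)$ be its interior. We use the following standard facts, see \cite{BCHM,Ka97}.
\begin{itemize}
\item[(M1)] Inside the $g$-big cone, the closure of $M(Y/S)$ is the union of the closures of the chambers. This decomposition is locally finite and locally rational polyhedral. Big rational classes in this closure are semiample over $S$ on some $Y'$, and so they lie in $\Mov(Y/S)$.
\item[(M2)] Let $D$ be a rational class which is semiample over $S$ on $Y'$, and let $h$ be the associated contraction. Then $D\in M(Y/S)$ if and only if $h$ is birational and contracts no divisor. The class $D$ lies in a chamber if and only if $h$ is an isomorphism.
\end{itemize}

\subsection{Two finiteness theorems}
Let $\Gamma$ be the image of $\Bir(Y/S)$ in $\GL(N^1(Y/S))$. It preserves the lattice of classes of Weil divisors.

\begin{theorem}[Li]\label{thm:Li}
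Assume that $\dim Y-\dim S\leq2$. There are marked minimal models $Y^1,\dots,Y^m$ and cones $Q_1,\dots,Q_m\subset\Mov(Y/S)$ with the following properties. Each $Q_i$ is generated by finitely many divisors which are semiample over $S$ on $Y^i$. Every rational class in $\Mov(Y/S)$ has a $\Gamma$-translate in some $Q_i$.
\end{theorem}

A single rational polyhedral cone with the last property is given by \cite[Theorem 1.3]{Li}. The hypothesis made there on the generic fibre holds by \cite[Theorem 2.1 and Remark 2.2]{Ka97}. The cones $Q_i$ are obtained by subdividing it as in \cite[Section 2.2]{Li}. See also \cite{MS}.

\begin{lemma}\label{lem:fg}
In the situation of Theorem \ref{thm:Li}, the group $\Gamma$ is finitely generated.
\end{lemma}

\begin{proof}
The generic fibre $F$ of $g$ is smooth of dimension at most two, and $K_F\equiv0$. Hence $\Bir(Y/S)=\Aut(F)$. Let $\overline\Gamma$ be the image of this group in $\GL(N^1(F))$. By \cite{Ka97}, it acts on the effective nef cone with a rational polyhedral fundamental domain. It is therefore finitely generated \cite[Corollary 4.15]{Loo}.

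The kernel of $\Aut(F)\to\overline\Gamma$ fixes an ample class, so it lies in an algebraic group. As $F$ is not uniruled, the identity component of that group is an abelian variety. Thus the kernel of $\Gamma\to\overline\Gamma$ has an abelian subgroup of finite index. By Malcev's theorem, abelian groups of automorphisms of a lattice are finitely generated. The lemma follows.
\end{proof}

\begin{theorem}[Serebrennikov {\cite{Se1}, \cite[Section 1]{Se2}}]\label{thm:Se}
Let $Y$ be a minimal model with $K_Y\equiv0$, and let $d>0$. Up to isomorphism, only finitely many minimal models of $Y$ carry a very ample divisor of degree at most $d$. On each of them, the numerical classes of ample Cartier divisors of degree $d$ form finitely many orbits under the automorphism group.
\end{theorem}

\section{Relative N\'eron--Severi spaces in families}

Let $\cY\xrightarrow{g}\cS\to B$ be surjective projective morphisms of varieties, and assume that $\pi\colon\cY\to B$ is a family of varieties with rational singularities. We say that $\cY/\cS$ has \emph{constant divisor classes} if there are line bundles on $\cY$ which restrict to a basis of $N^1(Y_b/S_b)$ for every $b\in B\cup\{\eta\}$. We then identify all these spaces and denote them by $V$.

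\begin{lemma}\label{lem:constant}
After shrinking $B$, the following holds.
\begin{enumerate}
\item For a line bundle on $\cY$, numerical triviality over $S_b$ does not depend on $b\in B\cup\{\eta\}$.
\item If the map $H^2(Y_\eta,\cO)\to H^0(S_\eta,R^2g_{\eta*}\cO)$ is zero, then $\cY/\cS$ has constant divisor classes.
\end{enumerate}
\end{lemma}

\begin{proof}
We first extend a basis of $N^1(Y_\eta)$ to line bundles on $\cY$. By \cite{Verdier}, we may assume that $R^2\pi_*\Q$ is a local system, and that $\cS$ is a finite union of irreducible strata on which $R^2g_*\Q$ is a local system. Passing to an open subset of $B$, we arrange that each stratum maps onto $B$ and that $\pi$ has a simultaneous resolution.

A line bundle on a projective scheme is numerically trivial if and only if its rational Chern class vanishes. For the fibres $Y_s=g^{-1}(s)$, this condition is constant along each stratum. This proves (1).

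Since $Y_b$ has rational singularities, $H^2(Y_b,\Q)$ embeds into the cohomology of a resolution, and $H^2(Y_b,\cO)$ equals that of the resolution. So $R^2\pi_*\Q$ is a polarizable variation of Hodge structures. By the exponential sequence, its Hodge classes are classes of $\Q$-Cartier divisors. Write
$$
R^2\pi_*\Q=A\oplus T,
$$
where $A$ is spanned by the chosen line bundles and $T$ is a complementary subvariation. For very general $t$, the space $T_t$ contains no nonzero Hodge class.

We claim that the restriction $T_b\to H^2(Y_s,\Q)$ vanishes for all $b\in B$ and $s\in S_b$. On each stratum this is a map of local systems, so we may assume that $b=t$ is very general. The hypothesis of (2) implies that $T_t\otimes\C\to H^2(Y_s,\cO)$ is zero. The projection from $H^2(Y_s,\C)$ to $\operatorname{Gr}_F^0H^2(Y_s,\C)$ factors through $H^2(Y_s,\cO)$, see \cite{DB}. By strictness, the image of $T_t$ in $H^2(Y_s,\Q)$ is therefore a quotient of $T_t$ of type $(1,1)$. As $T_t$ is semisimple, this quotient is zero, which proves the claim.

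Thus $T_b$ has degree zero on all curves contracted by $g_b$, and $A_b$ spans $N^1(Y_b/S_b)$ for every $b$. The relations are independent of $b$ by (1). This proves (2).
\end{proof}

\section{Iitaka fibrations of relative dimension at most two}

\subsection{Extending the chambers over the base}

\begin{proposition}\label{prop:spread}
Let $\cY\to\cS\to B$ be a family of good minimal models together with their Iitaka fibrations, over a variety $B$. Assume that $\cY/\cS$ has relative dimension at most two and constant divisor classes. After shrinking $B$, the following holds.
\begin{enumerate}
\item For all $b\in B$, the chambers of $Y_b$ and of $Y_\eta$ in $V$ coincide.
\item There are projective families $\cY^1,\dots,\cY^m$ over $B$, such that for all $b\in B$ each minimal model of $Y_b$ is isomorphic to some $Y_b^i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:Li} and Lemma \ref{lem:fg} to $Y_\eta/S_\eta$. All rational classes in the relative interior of a face of $Q_i$ define the same contraction of $Y_\eta^i$. We extend over $B$ the models $Y_\eta^i$, the generators of the $Q_i$, the contractions of all faces, and finitely many birational automorphisms which generate $\Gamma$. Only finitely many numerical relations are involved, and they extend by Lemma \ref{lem:constant}(1). After shrinking, we may thus assume the following for all $b$.
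\begin{itemize}
\item Each $Y_b^i$ is a marked minimal model of $Y_b$, on which the generators of $Q_i\subset V$ are semiample over $S_b$.
\item The contraction of a face of $Q_i$ is an isomorphism on $Y_b^i$ if and only if it is one on $Y_\eta^i$. The same holds for being birational and contracting no divisor.
\item Every element of $\Gamma\subset\GL(V)$ is induced by an element of $\Bir(Y_b/S_b)$.
\end{itemize}

Put $M_b=M(Y_b/S_b)$, and let $D\in\Mov(Y_\eta/S_\eta)$ be rational. Moving $D$ into some $Q_i$ and using (M2), we obtain
\begin{gather}
D\in M_\eta\iff D\in M_b,\label{eq:M}\\
D\text{ lies in a chamber of }Y_\eta\iff D\text{ lies in a chamber of }Y_b.\label{eq:ch}
\end{gather}
In particular, $M_\eta\subset M_b$.

Next we show that every rational class $D\in M_b$ is big over $S_\eta$. A movable divisor on a variety of dimension at most two is nef. As $D$ is the sum of a relatively ample class and a movable one, it is ample on a general fibre of $Y_b\to S_b$. This is also a fibre of $\cY\to\cS$. Since ampleness is open, $D$ is ample on the generic fibre of $\cY\to\cS$, and hence big over $S_\eta$.

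Suppose that $M_\eta\neq M_b$. Then a segment in $M_b$ with rational end points crosses the boundary of $M_\eta$. By the previous paragraph and (M1), the crossing point is rational and lies in $\Mov(Y_\eta/S_\eta)$. This contradicts (\ref{eq:M}), so $M_\eta=M_b$.

By (M1), two rational classes lie in the same chamber if and only if every rational point of the segment between them lies in a chamber. So (1) follows from (\ref{eq:ch}). Finally, each chamber has a $\Gamma$-translate which meets some $Q_i$, and this translate is the chamber of $Y_b^i$. This proves (2).
\end{proof}

\subsection{Two-forms which do not vanish on the fibres}
When Lemma \ref{lem:constant}(2) does not apply, we reduce to a product. For a finite group $G$, a \emph{$G$-minimal model} is a terminal projective $G$-variety with nef canonical class whose $G$-invariant Weil divisors are $\Q$-Cartier. Markings of such models are required to be equivariant.

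Let $F$ be smooth and projective, and let $Z$ be terminal and projective with resolution $\widetilde Z$. The group $\Pic(F\times\widetilde Z)$ is generated by pullbacks from $\widetilde Z$ and from $F\times\Alb(\widetilde Z)$. The Albanese map is a morphism on every model with rational singularities. Hence
\begin{equation}\label{eq:Cl}
\Cl(F\times Z)/\Pic(F\times Z)\simeq\Cl(Z)/\Pic(Z).
\end{equation}
If $K_Z$ is nef and big, with canonical model $Z^c$, the same description gives
\begin{equation}\label{eq:N1}
N^1(F\times Z/Z^c)=N^1(F)\oplus N^1(Z/Z^c).
\end{equation}

\begin{lemma}\label{lem:product}
Let $F$ be a K3 or abelian surface and $Z$ a terminal projective variety. Let a finite group $G$ act faithfully on both, and trivially on $H^0(F,\omega_F)$. Put $Y=(F\times Z)/G$.
\begin{enumerate}
\item The variety $Y$ is terminal and $\kappa(Y)=\kappa(Z)$.
\item If $Z$ is a $G$-minimal model of general type, then $Y$ is a good minimal model with Iitaka fibration $Y\to Z^c/G$. Moreover, $N(Y)$ is the number of marked $G$-minimal models of $Z$. In particular, it is finite and does not depend on $F$.
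\end{enumerate}
\end{lemma}

\begin{proof}
At a fixed point in $F$, an element $\gamma\neq1$ has eigenvalues $\zeta,\zeta^{-1}$ with $\zeta\neq1$. Its fixed points in $F$ are thus isolated. So $F\times Z\to Y$ is \'etale in codimension one, and $K_Y$ pulls back to $K_{F\times Z}$.

Let $E$ be an exceptional divisor over $Y$, and let $\widetilde E$ be a divisor over $F\times Z$ above it, with ramification index $e$. The log discrepancies satisfy $A(E)=A(\widetilde E)/e$. If $e=1$, then $A(E)>1$ because $F\times Z$ is terminal.

If $e>1$, let $\gamma$ generate the inertia group. The centre of $\widetilde E$ lies in $\{p\}\times Z^\gamma$ for a fixed point $p\in F$. Choose local coordinates $x,y$ at $p$ which are eigenvectors of $\gamma$. Then $xy$ is $\gamma$-invariant, so $\operatorname{ord}_{\widetilde E}(xy)$ is a positive multiple of $e$. Near $\{p\}\times Z$, the pair $(F\times Z,\operatorname{div}(xy))$ is lc and all its lc centres dominate $Z$. Hence $A(\widetilde E)>\operatorname{ord}_{\widetilde E}(xy)\geq e$. This shows that $Y$ is terminal, and (1) follows.

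In the situation of (2), $Y$ is $\Q$-factorial by (\ref{eq:Cl}), and $K_Y$ is the pullback of an ample class on $Z^c/G$. We obtain a map $Z'\mapsto(F\times Z')/G$ from marked $G$-minimal models of $Z$ to marked minimal models of $Y$. It is injective, because normalizing in $\C(F\times Z)$ recovers $F\times Z'$. Its source is finite by \cite{BCHM}. It remains to see that its image is stable under flops.

Let $Y\to W$ be a flopping contraction. It lifts to a small $G$-equivariant contraction $h$ of $F\times Z$. The fibres of $h$ are covered by rational curves, since $h$ is crepant. Let $C$ be such a curve. The diagonal of $\PP^1\times\PP^1$ is equivalent to the sum of the two rulings. So $C$ is numerically equivalent to
$$
C_F\times\{z\}+\{p\}\times C_Z,
$$
where $C_F$ and $C_Z$ are its pushforwards and $p,z$ are arbitrary points. Both summands are contracted by $h$. If $C_F\neq0$, then $h$ contracts the divisor $C_F\times Z$, which is impossible.

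The flopping ray therefore has degree zero on the pullback of an ample class from $F/G$. Hence every curve contracted by $h$ maps to a point of $F$. It follows that $h$ is the product of $\operatorname{id}_F$ with a small crepant contraction $Z\to\overline Z$. Let $H$ be a $G$-invariant ample divisor on $Z$, and let $Z^+$ be the ample model of $-H$ over $\overline Z$. Then $(F\times Z^+)/G$ is the flop of $Y\to W$. The variety $Z^+$ is terminal with nef canonical class. Its invariant divisors are $\Q$-Cartier because the flop is $\Q$-factorial. So $Z^+$ is a $G$-minimal model, as required.
\end{proof}

\begin{lemma}\label{lem:isotrivial}
Let $Y$ be a good minimal model whose general Iitaka fibre $F$ is a surface. If $H^2(Y,\cO)\to H^2(F,\cO)$ is nonzero, then $Y$ is birational to a quotient $(F\times Z)/G$ as in Lemma \ref{lem:product}(2).
\end{lemma}

\begin{proof}
The singular locus of $Y$ has codimension at least three. So the Iitaka fibration is smooth over a dense open subset $U\subset S$, and $F$ is a K3 or abelian surface. By Hodge symmetry, a resolution of $Y$ carries a holomorphic two-form $\sigma$ with $\sigma|_F\neq0$. Its class is a flat section of $R^2g_*\C$ over $U$ which spans $H^{2,0}$ of each fibre. The period map is thus locally constant. By the local Torelli theorem, the family over $U$ is locally trivial in the analytic topology.

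Fix an ample line bundle $L$ on $Y$. Algebraically equivalent ample line bundles on $F$ differ by an automorphism, so all pairs $(Y_s,L|_{Y_s})$ with $s\in U$ are isomorphic. The isomorphisms from $(F,L|_F)$ to these pairs form a torsor over $U$ under the finite group $\Aut(F,L|_F)$. A connected component $Z^\circ$ of this torsor is a Galois cover of $U$ with group $G\subset\Aut(F)$, and $g^{-1}(U)\simeq(F\times Z^\circ)/G$.

The pullback of $\sigma$ is invariant and has the same class on all slices $F\times\{z\}$. Hence $G$ acts trivially on $H^0(F,\omega_F)$. By Lemma \ref{lem:product}(1), a smooth equivariant compactification of $Z^\circ$ is of general type. We let $Z$ be a $G$-minimal model of it, see \cite{BCHM,Prokhorov}.
\end{proof}

\section{Deformations of Calabi--Yau threefolds}

The following proposition replaces Proposition \ref{prop:spread} for threefolds of Kodaira dimension zero. Part (a) of Step 1 below is essentially due to Koll\'ar and Mori \cite{KM92}.

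\begin{proposition}\label{prop:CY}
Let $\cY\to B$ be a projective family of three-dimensional minimal models over a variety $B$, with $K_{Y_b}\sim_\Q0$ and $H^1(Y_b,\cO)=H^2(Y_b,\cO)=0$. After shrinking $B$, we have $N(Y_b)=N(Y_\eta)$ for all $b\in B$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:constant} with $\cS=B$, we may assume that $N^1(Y_b)=N^1(Y_\eta)=V$ for all $b$. Fix a relatively very ample line bundle $H$ on $\cY$, of degree $d$ on the fibres.

As $H^1(Y_\eta,\cO)=0$, a numerical class on a minimal model of $Y_\eta$ contains only finitely many line bundles. By Theorem \ref{thm:Se}, there are thus only finitely many isomorphism classes of pairs formed by a minimal model of $Y_\eta$ and a very ample line bundle of degree $d$. We extend them to polarized families $(\cY^j,H^j)$ of minimal models over $B$. The automorphisms of $Y_\eta$ which fix an ample class form a finite group, because $Y_\eta$ is not uniruled and has trivial Albanese variety. After shrinking $B$, we may therefore assume that
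\begin{equation}\label{eq:Isom}
\operatorname{Isom}_B\big((\cY^j,H^j),(\cY,H)\big)\ \text{is \'etale over $B$ for all $j$.}
\end{equation}
These schemes may be empty. We do not shrink $B$ any further.

Fix $b\in B$, and assume $\dim B>0$. Choose a smooth pointed curve $(T,0)\to(B,b)$ whose image contains a very general point, and replace $\cY$ by its pullback to $T$. By Section \ref{subsec:conv}, we may identify the geometric generic point of $T$ with $\eta$. We freely replace $(T,0)$ by any smooth pointed curve with a nonconstant map to it. In particular, we assume $K_\cY\sim_\Q0$. By inversion of adjunction, $(\cY,Y_0)$ is plt and $\cY$ is terminal.

Consider a normal projective family $\cY'\to T$ with a birational map $\cY\dashrightarrow\cY'$ over $T$ which is an isomorphism in codimension one. We call $\cY'$ \emph{admissible} if
\begin{itemize}
\item the fibre $Y_0'$ is a minimal model;
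\item the strict transforms of the chosen basis of $V$ are $\Q$-Cartier and restrict to a basis of $N^1(Y_0')$.
\end{itemize}
These conditions are preserved when $T$ is replaced as above. The space $V$ generates the divisor class group of $Y_\eta$ up to torsion. So an admissible $\cY'$ is $\Q$-factorial and terminal, and $Y_\eta'$ is a minimal model. The fibre $Y_0'$ is a marked minimal model of $Y_0$, and restriction defines an automorphism
$$
r(\cY')\colon V\longrightarrow N^1(Y_0')=N^1(Y_0)=V.
$$

\textbf{Step 1.} Let $\cY'$ be admissible, and let $Y_0'\to Z_0$ be the birational contraction of an extremal ray $R$. It extends to a contraction $h\colon\cY'\to\cZ$ of relative Picard number one, with the following properties.
\begin{itemize}
\item[(a)] If $R$ is small, then $h$ is small and $h_\eta$ is not an isomorphism. The flop $\cY^+$ of $h$ is admissible, $Y_0^+$ is the flop of $R$, and $r(\cY^+)=r(\cY')$.
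\item[(b)] If $R$ is divisorial and $h$ is small, then the flop $\cY^+$ is admissible and $Y_0^+=Y_0'$ as marked models. Moreover, $r(\cY^+)=s\circ r(\cY')$, where $s$ fixes $R^\perp$ pointwise and $\det s<0$.
\end{itemize}

\begin{proof}
Choose divisors on $\cY'$ which restrict to a basis of $R^\perp$ consisting of pullbacks of ample divisors on $Z_0$. By Kawamata--Viehweg vanishing on $Y_0'$, the sections of their multiples extend, so they are semiample near $0$. Their sum defines $h$. The central fibre of $\cZ$ is $Z_0$, and all the chosen divisors descend to $\cZ$. Hence $h$ has relative Picard number one. If $R$ is small, then so is $h$.

Assume that $h$ is small, and let $A$ be relatively ample on $\cY'$. Its image $A_\cZ$ is not $\Q$-Cartier near $Z_0$, and the strict transform of $-A$ on the flop $\cY^+$ is ample over $\cZ$. The pair $(\cY^+,Y_0^+)$ is crepant to $(\cY,Y_0)$, hence plt. So $Y_0^+$ is normal, and $Y_0^+\to Z_0$ is birational and crepant. This morphism is not an isomorphism, since otherwise $\cY^+\to\cZ$ would be one near $Z_0$.

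In case (a), $Z_0$ is terminal. Thus $Y_0^+\to Z_0$ is small, and it is the flop of $R$. The map $\cY'\dashrightarrow\cY^+$ is an isomorphism at all codimension one points of the central fibres. So restriction commutes with strict transform, which gives admissibility and $r(\cY^+)=r(\cY')$.

Suppose that $h_\eta$ is an isomorphism. Then $A_\cZ$ fails to be $\Q$-Cartier only at finitely many points of $Z_0$. Consider the index one cover of $\cZ$ at such a point. Its central fibre is a Gorenstein terminal threefold, hence a hypersurface singularity \cite{Reid}. The cover is therefore a hypersurface singularity of dimension four. Its punctured spectrum has trivial Picard group by \cite[XI, Th\'eor\`eme 3.13]{SGA2}. So $A_\cZ$ is $\Q$-Cartier at that point, a contradiction. This proves (a).

In case (b), $Z_0$ is $\Q$-factorial, and the exceptional divisor $E\subset Y_0'$ is the only crepant exceptional divisor over it. Hence $Y_0^+\to Z_0$ extracts exactly $E$, and $-E$ is ample over $Z_0$ on both $Y_0^+$ and $Y_0'$. It follows that $Y_0^+=Y_0'$. The two restriction maps agree on pullbacks from $\cZ$. The restriction of $A$ is positive on $R$, whereas the restriction of its strict transform is negative on $R$. This proves (b).
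\end{proof}

Put $M_0=M(Y_0)$ and $M_\eta=M(Y_\eta)$.

\medskip
\textbf{Step 2.} We have $M_0\subset M_\eta$. If equality holds, then $Y_0$ and $Y_\eta$ have the same chambers.

\begin{proof}
Any marked minimal model of $Y_0$ is reached by a sequence of flops. By Step 1(a), it is the central fibre of an admissible family $\cY'$ with $r(\cY')=\operatorname{id}$. As ampleness is open, the chamber of $Y_0'$ is contained in that of $Y_\eta'$. This gives the inclusion.

By Step 1(a), a wall between two chambers of $Y_0$ consists of classes which are nef but not ample on some $Y_\eta'$. So no chamber of $Y_\eta$ meets such a wall. If $M_0=M_\eta$, then (M1) shows that every chamber of $Y_\eta$ is a chamber of $Y_0$.
\end{proof}

\textbf{Step 3.} We have $M_0=M_\eta$.

\begin{proof}
Suppose not. The classes in $M_\eta$ are big on $Y_0$ by semicontinuity. By (M1) and (M2), there is a rational class $D\in M_\eta\cap\partial M_0$ which defines an extremal divisorial contraction of a marked minimal model $Y_0'$.

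Lift a sequence of flops from $Y_0$ to $Y_0'$, so as to get an admissible family $\cY'$ with $r(\cY')=\operatorname{id}$. The extended contraction $h$ is small, because $D\in M_\eta$. We flop $h$ as in Step 1(b), and then lift a sequence of flops from $Y_0'$ back to $Y_0$. The result is an admissible family $\phi\colon\cY\dashrightarrow\cY''$ with $Y_0''=Y_0$ as marked models. The map $s=r(\cY'')$ fixes a hyperplane pointwise and has negative determinant.

Since $H^1(Y_0,\cO)=H^2(Y_0,\cO)=0$, the relative Picard scheme of $\cY''$ is \'etale over $0$. After a base change, $H_0$ thus extends to a line bundle $H''$ on $\cY''$. By vanishing, $H''$ is very ample of degree $d$ on the fibres near $0$. After a further base change, $(\cY'',H'')$ is therefore generically isomorphic to the pullback of some $(\cY^j,H^j)$.

Both total spaces are terminal and have numerically trivial canonical class over $T$, so this generic isomorphism is an isomorphism in codimension one. It identifies the relatively ample bundles up to multiples of fibres, so it is an isomorphism. By (\ref{eq:Isom}), the resulting identification of $(Y_0^j,H_0^j)$ with $(Y_0,H_0)$ extends over an \'etale neighbourhood of $0$. We obtain an isomorphism $\psi\colon\cY''\to\cY$ over $T$ which is the identity on $Y_0$.

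The birational automorphism $\gamma=\psi\circ\phi$ of $\cY/T$ acts on $V$ by $s$. It preserves the lattice of Weil divisor classes, so $\det s=-1$ and $s^2=\operatorname{id}$. Thus $\gamma^2$ fixes an ample class on $Y_\eta$, and $\gamma$ has finite order. On the other hand, $\gamma$ preserves the valuation $\operatorname{ord}_{Y_0}$ and acts trivially on its residue field. It also fixes a uniformizer, namely a local parameter of $T$. In characteristic zero, an automorphism of finite order with these properties is the identity. This contradicts $\det s<0$.
\end{proof}

The proposition follows from Steps 2 and 3.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Noetherian induction, we may assume that $B$ is irreducible, and it suffices to show that $f$ is constant after shrinking. We take a simultaneous projective resolution. Then $\kappa=\kappa(X_b)$ is constant \cite{Siu}. If $\kappa=-\infty$, then $n\leq3$ and $f=0$ by abundance.

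Otherwise, the Iitaka fibres have dimension at most three. So $X_\eta$ has a good minimal model, by \cite{Lai} and abundance for threefolds. We may replace $\cX$ by a family $\cY\to\cS\to B$ of good minimal models with their Iitaka fibrations. Let $F$ be a general fibre of $g_\eta\colon Y_\eta\to S_\eta$.

\emph{Case 1: $\kappa\geq n-2$, and $H^2(Y_\eta,\cO)\to H^2(F,\cO)$ is zero.}
Since $K_{Y_\eta}$ is $\Q$-linearly trivial over $S_\eta$, the sheaf $R^2g_{\eta*}\cO$ is torsion free by Koll\'ar's theorem \cite[Corollary 10.15]{Kollar}. The hypothesis of Lemma \ref{lem:constant}(2) is thus satisfied, and $f$ is constant by Proposition \ref{prop:spread}.

\emph{Case 2: $\kappa\geq n-2$, and the above map is nonzero.}
Then $F$ is a surface. By Lemma \ref{lem:isotrivial}, we may assume that $Y_b=(F_b\times Z_b)/G$ for families $\mathcal F$ and $\cZ$ with $G$-actions. After shrinking, all fibres satisfy the hypotheses of Lemma \ref{lem:product}(2). Here the invariant divisors on $Z_b$ are $\Q$-Cartier because $Y_b$ is $\Q$-factorial.

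Fix one fibre $F_0$ of $\mathcal F$, and put $\cY'=(F_0\times\cZ)/G$. Lemma \ref{lem:product} gives $N(Y_b)=N(Y_b')$ for all $b$. Lemma \ref{lem:constant}(2) applies to the morphism $\cZ\to\cZ^c$ to the relative canonical model, since $Z_\eta^c$ has rational singularities. Taking $G$-invariants in (\ref{eq:N1}), we see that $\cY'$ has constant divisor classes over $\cZ^c/G$ after shrinking. By Proposition \ref{prop:spread} applied to $\cY'$, the function $f$ is constant.

\emph{Case 3: $n=3$ and $\kappa=0$.}
We may assume that the numbers $h^i(Y_b,\cO)$ are constant. If they vanish for $i=1,2$, we apply Proposition \ref{prop:CY}. If not, then by Serre duality the index one cover of $Y_b$ has $h^1(\cO)>0$. By \cite[Theorem 8.3]{Ka85}, that cover has a finite \'etale cover which is a product with an abelian factor of positive dimension. A flopping contraction of $Y_b$ would lift to a small crepant contraction of this product. But the translates of a contracted rational curve would sweep out a divisor. So $Y_b$ has no flops, and $f=1$.
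\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:number} and \ref{cor:bounded}]
We stratify the parametrizing family by dimension and Kodaira dimension, and discard the strata which contain no member of $\mathfrak F$. Corollary \ref{cor:number} follows because a constructible function takes finitely many values.

For Corollary \ref{cor:bounded} we follow the previous proof. In Case 1 we use Proposition \ref{prop:spread}(2). In Case 2, $f$ is constant and finite. The marked minimal models of $Y_\eta$ extend over $B$ and remain distinct after shrinking, so they give all marked minimal models of all fibres. We conclude by Noetherian induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
Let $B$ be the space of smooth quartic surfaces $S\subset\PP^3$. Let $W$ be the product of $\kappa$ curves of genus two and $n-4-\kappa$ elliptic curves. We consider the family of minimal models $S^{[2]}\times W$, where $S^{[2]}$ is the Hilbert square.

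If $S$ is very general, then $S^{[2]}$ has Picard number two. One extremal ray of its cone of curves is spanned by the fibres $e$ of the Hilbert--Chow morphism. Beauville's involution \cite{Beauville} sends a subscheme to the residual intersection of $S$ with the line it spans. It is biregular because $S$ contains no line. It does not preserve the Hilbert--Chow divisor, because a general tangent line is not a bitangent. So it exchanges the two extremal rays, and both are divisorial. As $W$ contains no rational curve, a flopping ray of $S^{[2]}\times W$ would come from one of these two rays. Hence there are no flops, and $f(S)=1$.

Suppose now that $S$ contains a smooth rational curve $C$, and contract it to a point $p\in\overline S$. The positive-dimensional fibres of $S^{[2]}\to\operatorname{Sym}^2\overline S$ are the curves $e$ over points outside $C$, the curves $C+y$ with $y\notin C$, and the fibre over $2p$. The latter is the union of $C^{[2]}\simeq\PP^2$ and $\PP(T_S|_C)\simeq\mathbb F_4$. The negative section of $\mathbb F_4$ lies in $\PP^2$, and the curves $C+y$ specialize into the fibre over $2p$. So the relative cone of curves is spanned by $e$ and a line $\ell\subset\PP^2$.

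The Hilbert--Chow divisor has degree $2$ on $\ell$, degree $-2$ on $e$ and degree $0$ on $C+y$. Thus $\ell$ spans an extremal ray, all of whose curves lie over $2p$. This ray is small and gives a flop of $S^{[2]}\times W$. Hence $f(S)\geq2$.

For every $d\geq1$, some smooth quartic contains a smooth rational curve of degree $d$, see \cite{Mori}. The curve deforms along the Hodge locus of its class. This locus is a hypersurface in $B$ whose very general member has Picard number two. A K3 surface of Picard number two contains at most two smooth rational curves, as each spans an extremal ray. We therefore obtain infinitely many distinct hypersurfaces, and so $\{f\geq2\}$ is Zariski dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:usc}]
(1) We use the classical degeneration of scrolls; for the analogous phenomenon on Calabi--Yau threefolds, see \cite{Wilson}. The extensions of $\cO(2)$ by $\cO$ on $\PP^1$ give a family of vector bundles over $\mathbb A^1$ with
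$$
\mathcal E_0=\cO(2)\oplus\cO^{3},\qquad \mathcal E_t=\cO(1)^{2}\oplus\cO^{2}\quad(t\neq0).
$$
The tautological bundle $L$ on $P_t=\PP(\mathcal E_t)$ is globally generated, and $K_{P_t}=-4L$. It maps $P_t$ birationally onto a quadric in $\PP^5$. For $t=0$ the exceptional locus is $\PP^1\times\PP^2$, which is projected to $\PP^2$. For $t\neq0$ it is $\PP^1\times\PP^1$, which is projected to a line.

Take a general $X_0\in|5L|$ on $P_0$ and extend its equation to the family. Over a neighbourhood $T$ of $0$, the $X_t$ are smooth and $K_{X_t}=L|_{X_t}$ is nef and big. The $K$-trivial curves on $X_0$ are the rulings of the divisor $\PP^1\times C$, where $C$ is a smooth plane quintic. So $X_0$ has no flops and $f(0)=1$. For $t\neq0$ near $0$, the $K$-trivial curves on $X_t$ correspond to the zeros of a nonzero quintic form on a line. They form a nonempty finite set, so $X_t$ has a flop and $f(t)\geq2$. For $n>3$ we take the product with $n-3$ curves of genus two.

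(2) Since $f$ is constructible, we may assume that $B$ is a smooth curve, and it suffices to prove $N(X_\eta)\leq N(X_0)$. By invariance of plurigenera \cite{Ka99}, we may replace $\cX$ by the family of canonical models. Then $X_0$ is terminal, and so are the nearby fibres and $\cX$, see \cite[Chapter VI]{Nakayama}.

For a $\Q$-divisor $D$ on $\cX$, let $\cX(D)\to\cX$ be the small modification on which $D$ is $\Q$-Cartier and relatively ample \cite{BCHM}. The pair $(\cX,X_0)$ is plt, so the central fibre of $\cX(D)$ is normal and crepant over $X_0$. It is small over $X_0$, because $X_0$ is terminal. It therefore equals $X_0(D|_{X_0})$.

After a finite base change, there are divisors $D^1,\dots,D^m$ on $\cX$ such that the $\cX(D^i)_\eta$ are the $m=N(X_\eta)$ marked minimal models of $X_\eta$. For each $i$, choose a marked minimal model $Y^i$ of $X_0$ on which $D^i|_{X_0}$ is nef over $X_0$. We claim that the $Y^i$ are distinct.

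Suppose that $Y^i=Y^j$ with $i\neq j$, and put $D_s=(1-s)D^i+sD^j$. Then $X_0(D_s|_{X_0})$ is the same for all rational $s\in(0,1)$. On $X_\eta$, the segment $D_s$ leaves the chamber of $D^i$ at some rational $s\in(0,1)$. For rational $s'<s$ close to $s$, there is a morphism $\cX(D_{s'})\to\cX(D_s)$ by \cite{BCHM}. It contracts a curve in the generic fibre, and hence also one in the central fibre. This is a contradiction, so $N(X_0)\geq m$.
\end{proof}

\section{Open Questions}

Theorems \ref{thm:main} and \ref{thm:failure} leave one case undecided.

\begin{question}
Let $n\geq4$. Is the number of marked minimal models constructible in families of $n$-folds of Kodaira dimension $n-3$?
\end{question}

Our two methods stop short of this for different reasons. Proposition \ref{prop:spread} rests on the cone conjecture for the generic Iitaka fibre. Proposition \ref{prop:CY} avoids that conjecture, but it uses that flopping curves persist under deformation, which can fail from dimension four on.

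\end{document}
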